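# Conjugacy and the Termination of Automorphism Towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waiting for conjugacy to stabilize gives a direct proof, with no estimate on the sizes of the groups, of Hamkins' theorem that every automorphism tower terminates.

Conjugation defines a homomorphism from any group $G$ to $\operatorname{Aut}(G)$. Repeating this step, with direct limits at the limit ordinals, produces the *automorphism tower*
$$G=G_0\to G_1\to\cdots\to G_\omega\to G_{\omega+1}\to\cdots.$$
The tower *terminates* if one of the maps $G_\lambda\to G_{\lambda+1}$ is an isomorphism. Equivalently, some $G_\lambda$ is *complete*: its center is trivial and it has no outer automorphisms.

For centerless groups, termination was established by Wielandt [1939] in the finite case, by Rae and Roseblade [1970] in the Černikov case, by Hulse [1970] in the polycyclic case, and by Thomas [1985] in general. Hamkins [1998] extended the result to all groups by a closure argument which finds a centerless stage, where Thomas' theorem takes over. Written out in full, that proof has three parts: the closure argument, a lemma on centralizers, and a counting argument. For the last, Thomas [1998] estimates the sizes of the groups and applies Fodor's lemma, an argument found independently by Felgner. Kaplan and Shelah [2009], whose treatment of the centerless case is the simplest I know, strengthen the centralizer lemma to show that each element of the tower is determined by its quantifier-free type over $G$, and then count the types.

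The proof below removes the third part and needs only the plain form of the second. The observation is that central elements and outer automorphisms can both be detected by conjugacy. In the next group of the tower, a central element becomes conjugate to $1$, and any tuple becomes conjugate to its image under any automorphism. One closure argument, applied to conjugacy, therefore disposes of both.

**Main Theorem** (Hamkins). *The automorphism tower of an arbitrary group terminates.*

**Proof.** Let $G_0=G$, let $G_{\alpha+1}=\operatorname{Aut}(G_\alpha)$, and take direct limits at limit stages. The map $G_\alpha\to G_{\alpha+1}$ sends $g$ to $i_g\colon h\mapsto ghg^{-1}$. Its kernel is the center of $G_\alpha$, and its image is normal, because
$$\theta\, i_g\,\theta^{-1}=i_{\theta(g)}\qquad\text{for }\theta\in G_{\alpha+1}.\tag{$*$}$$
Given a set $I$, call two tuples $u,v\in G_\alpha^I$ *conjugate at stage* $\beta\ge\alpha$ if a single element of $G_\beta$ conjugates the image of $u_j$ to the image of $v_j$ for every $j\in I$. Once conjugate, they remain so.

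**Claim 1.** *For every set $I$ there are arbitrarily large ordinals $\lambda$ such that any $u,v\in G_\lambda^I$ which are conjugate at stage $\lambda+1$ are already conjugate at stage $\lambda$.*

Since $G_\alpha^I$ is a set, Replacement gives a least $f(\alpha)>\alpha$ such that any two of its members which ever become conjugate are conjugate at stage $f(\alpha)$. Fix an infinite regular cardinal $\kappa>|I|$. Starting from any $\alpha_0$, put $\alpha_{\xi+1}=f(\alpha_\xi)$, take suprema at limits, and let $\lambda=\alpha_\kappa$.

Each entry of $u,v\in G_\lambda^I$ comes from some $G_{\alpha_\xi}$ with $\xi<\kappa$, and by regularity one $\xi$ serves for all the entries. If $u$ and $v$ are conjugate at stage $\lambda+1$, then their preimages in $G_{\alpha_\xi}^I$ are conjugate at stage $f(\alpha_\xi)<\lambda$, and hence at stage $\lambda$. This proves Claim 1.

**Claim 2.** *If $G_\delta$ is centerless, then its image has trivial centralizer in $G_\alpha$ for every $\alpha\ge\delta$.*

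Let $\alpha>\delta$, and assume the claim below $\alpha$. Then $G_\beta$ is centerless for $\delta\le\beta<\alpha$. So we may regard the groups from $G_\delta$ through $G_\alpha$ as an increasing chain, each normal in the next, with unions at limits. If $\alpha$ is a limit, the claim follows at once.

Suppose that $\alpha=\beta+1$ and that $\theta\in\operatorname{Aut}(G_\beta)$ centralizes $G_\delta$. By $(*)$, it fixes $G_\delta$ pointwise. If $\theta\ne1$, the first group in the chain which it does not fix pointwise has the form $G_{\xi+1}$, with $\delta\le\xi<\beta$. For $g\in G_{\xi+1}$ and $a\in G_\delta$ we have $gag^{-1}\in G_\xi$, and therefore
$$\theta(g)\,a\,\theta(g)^{-1}=\theta(gag^{-1})=gag^{-1}.$$
Thus $g^{-1}\theta(g)\in G_\beta$ centralizes $G_\delta$, and is trivial by the induction hypothesis. So $\theta$ fixes $G_{\xi+1}$ pointwise after all. This contradiction proves Claim 2.

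Now apply Claim 1 with $I$ a single point, and call the resulting ordinal $\delta$. A central element of $G_\delta$ is conjugate to $1$ at stage $\delta+1$, hence at stage $\delta$, and so equals $1$. Thus $G_\delta$ is centerless. By Claim 2, so are all later groups, and we regard them as an increasing chain.

Apply Claim 1 again, with $I=G_\delta$, to obtain $\lambda>\delta$. For any $\theta\in G_{\lambda+1}$, the tuples
$$(a)_{a\in G_\delta}\qquad\text{and}\qquad(\theta a\theta^{-1})_{a\in G_\delta}$$
lie in $G_\lambda^I$ by normality, and are conjugate at stage $\lambda+1$. Hence some $g\in G_\lambda$ conjugates the first to the second. Then $g^{-1}\theta$ centralizes $G_\delta$, and Claim 2 gives $\theta=g$. Therefore $G_{\lambda+1}=G_\lambda$. ∎

The proof of Claim 1 adapts the closure argument of Hamkins [1998], who waits for elements to become trivial. Claim 2 and its proof are standard, going back to Wielandt [1939] and Hulse [1970]. The use of large cofinality to place a conjugate of the base group inside an earlier stage comes from the Fodor argument in Thomas [1998]. The step I have not found elsewhere is to close off under conjugacy of tuples, so that the argument which finds a centerless stage also finds a complete one. Unlike the proof of Kaplan and Shelah, this one uses the axiom of choice, in Claim 1.

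Although termination needs no counting, one can add a count to recover the Felgner–Thomas bound. Suppose $G$ is infinite and centerless, and let $\mu=2^{|G|}$. By Claim 2, an automorphism of $G_\alpha$ is determined by its restriction to $G$, so induction gives $|G_\alpha|\le\mu$ for all $\alpha<\mu^+$. Run the proof of Claim 1 with $I=G$, $\kappa=|G|^+$ and $\alpha_0=0$, but define $f$ using only conjugacies which appear before stage $\mu^+$. There are at most $\mu$ pairs of tuples at each such stage, so $f$ maps $\mu^+$ into itself. Since $\kappa\le\mu$, we get $\lambda+1<\mu^+$, and the conclusion of Claim 1 holds for $\lambda$. Taking $\delta=0$ in the last paragraph of the proof, we see that the tower terminates before $(2^{|G|})^+$.

Finite tuples suffice to detect the center, but they can miss outer automorphisms.

**Example.** *There is a centerless group $G$ which is not complete, although any two finite tuples from $G$ which are conjugate at stage $1$ are conjugate at stage $0$.*

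**Proof.** Let $G$ be the group of finitely supported permutations of $\mathbb N$. It is centerless, and conjugation identifies $\operatorname{Aut}(G)$ with the strictly larger group $\operatorname{Sym}(\mathbb N)$ (Dixon and Mortimer [1996], §8.2). If $\sigma\in\operatorname{Sym}(\mathbb N)$ conjugates a finite tuple $u$ to $v$, then so does any finitely supported permutation which agrees with $\sigma$ on the finitely many points moved by the entries of $u$. ∎

For groups with a center, the argument gives no explicit estimate for $\delta$, and Halevi and Kaplan [2026] note that an explicit bound on the height is still lacking in this case. Hamkins' question therefore remains: in terms of $|G|$, how late can the first centerless stage occur?
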